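\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Extremal functions in de Branges spaces without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal majorant and minorant of exponential type for $e^{-\lambda|x|}$ in the metric of $L^1(\R,|E(x)|^{-2}\dd x)$, for every Hermite--Biehler function $E$ of bounded type with $E(0)\neq0$, and we prove that they are unique. Carneiro and Littmann solved this problem for symmetric $E$ under three further hypotheses. Our result comes from a general theorem on functions $f$ such that $f-p$ changes sign at most $n+2$ times when $p$ is a polynomial of degree at most $n$. This class contains the Gaussian and all continuous bell-shaped functions. We then extend the solution from de Branges weights to arbitrary locally finite measures on the line.
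\end{abstract}

\maketitle

\section{Introduction}

Holt and Vaaler \cite{HV} solved Beurling's problem of one-sided approximation to $\sgn(x)$ for the weights attached to de Branges spaces of exponential type. Carneiro and Gon\c{c}alves \cite{CG} did the same for a family of truncated and odd functions. For even functions less is known. The theorems of Carneiro and Littmann for the exponential $\F_\lambda(x)=e^{-\lambda|x|}$ in \cite{CL} and for the Gaussian in \cite{CL2} require an even weight, and they use this symmetry to locate the interpolation nodes. We show here that symmetry is unnecessary. Every de Branges space carries a one-parameter family of quadrature formulas, and the correct nodes are found by optimizing over this family.

\subsection{An extremal problem in de Branges spaces}
We follow the notation of \cite{B,CL}. Let $\U$ be the open upper half-plane and let $F^*(z)=\overline{F(\bar z)}$. A function has \emph{bounded type} in $\U$ if it is a quotient of two bounded analytic functions there, and its \emph{mean type} is $v(F)=\limsup_{y\to\infty}y^{-1}\log|F(iy)|$. The exponential type of an entire function is denoted by $\tau(F)$.

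Let $E=A-iB$, with $A$ and $B$ real entire, be a \emph{Hermite--Biehler function}, that is, $|E^*|<|E|$ in $\U$. Put $\mathrm{d}\mu_E=|E(x)|^{-2}\dd x$. The de Branges space $\cH(E)$ consists of the entire $F\in L^2(\mu_E)$ such that $F/E$ and $F^*/E$ have bounded type and nonpositive mean type in $\U$. Its reproducing kernel is
\begin{equation}\label{kernel}
K(w,z)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}.
\end{equation}
A \emph{phase} of $E$ is a real analytic function $\varphi$ with $e^{i\varphi(x)}E(x)\in\R$. It satisfies $\varphi'>0$ and $\pi K(x,x)=\varphi'(x)|E(x)|^2$. For an angle $\theta$, taken modulo $\pi$, we set
\[
B_\theta=B\cos\theta-A\sin\theta,\qquad \T_\theta=\{\xi\in\R;\ \varphi(\xi)\equiv\theta \ (\mathrm{mod}\ \pi)\},\qquad Q_\theta(G)=\sum_{\xi\in\T_\theta}\frac{G(\xi)}{K(\xi,\xi)}.
\]
On $\R$ we have $B_\theta^2=|E|^2\sin^2(\varphi-\theta)$. At a real zero of $E$, quotients such as $G/|E|^2$ and $G/K$ are understood as limits. We call $\theta$ \emph{exceptional} if $B_\theta\in\cH(E)$, and \emph{regular} otherwise. At most one angle is exceptional.

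Assume that $E$ has bounded type in $\U$, so that $\tau(E)=v(E)$. By a \emph{minorant} of $f:\R\to\R$ we mean an entire function $L$ of exponential type at most $2\tau(E)$ such that $L\le f$ on $\R$ and the \emph{error} $\int(f-L)\dd\mu_E$ is finite. It is \emph{extremal} if its error is the least possible. It \emph{touches $f$ on $\T_\theta$} if $(f-L)/|E|^2$ vanishes on $\T_\theta$. The same terms apply to majorants.

Theorem 1 of \cite{CL} gives extremal functions for $\F_\lambda$ when $\F_\lambda\in L^1(\mu_E)$ and
\begin{enumerate}
\item[(P1)] $E$ has bounded type in $\U$;
\item[(P2)] $E$ has no real zeros;
\item[(P3)] $z\mapsto E(iz)$ is real entire;
\item[(P4)] $A,B\notin\cH(E)$.
\end{enumerate}
We keep only (P1), which is what ties $E$ to exponential type. If $E(0)=0$, the corner of $\F_\lambda$ at the origin makes every error infinite. Our first result covers all the remaining cases.

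\begin{theorem}\label{T1}
Let $\lambda>0$, let $E$ be a Hermite--Biehler function of bounded type in $\U$ with $E(0)\ne0$, and put $\theta^+=\varphi(0)$. The equation
\begin{equation}\label{angle}
\int_0^\infty\sin(\lambda y)\,\im\big\{B_\theta(iy)^{-2}\big\}\dd y=0
\end{equation}
has exactly one solution $\theta^-$ in $(\theta^+,\theta^++\pi)$, and the following statements hold.
\begin{enumerate}
\item[(i)] $\F_\lambda$ has a unique extremal minorant $L$ and a unique extremal majorant $M$. They touch $\F_\lambda$ on $\T_{\theta^-}$ and on $\T_{\theta^+}$, respectively.
\item[(ii)] If $\F_\lambda\in L^1(\mu_E)$, then
\[
\int L\dd\mu_E=Q_{\theta^-}(\F_\lambda)=\min_\theta Q_\theta(\F_\lambda),\qquad
\int M\dd\mu_E=Q_{\theta^+}(\F_\lambda)=\max_\theta Q_\theta(\F_\lambda).
\]
\end{enumerate}
\end{theorem}

Explicit formulas for $M$ and $L$ are given in \eqref{Mformula} and \eqref{Lformula}. Under (P3) we may take $\theta^+=0$. Then $\theta^-=\pi/2$, because $B_{\pi/2}=-A$ is real on the imaginary axis. Thus Theorem \ref{T1} contains \cite[Theorem 1]{CL}, and it adds uniqueness even there.

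\subsection{Extension to a class of functions}
Let $\cP_n$ be the space of real polynomials of degree at most $n$. We denote by $\cS$ the class of continuous $f:\R\to\R$ of at most polynomial growth such that, for all sufficiently large $n$,
\begin{equation}\label{classS}
f-p\ \text{ changes sign at most $n+2$ times for every }p\in\cP_n.
\end{equation}

A smooth $f\ge0$ that vanishes at $\pm\infty$ is \emph{strictly bell-shaped} if $f^{(n)}$ changes sign exactly $n$ times for every $n$. We call $f\geq 0$ \emph{bell-shaped} if its convolution with every Gaussian is strictly bell-shaped (this is called weakly bell-shaped in \cite{Kw,KS}). Examples are $\F_\lambda$, the Gaussian, $(1+x^2)^{-s}$ for $s>0$, the P\'olya frequency functions and the stable densities. We prove in Proposition \ref{bell} that continuous bell-shaped functions satisfy \eqref{classS} for all $n\ge0$.

The class $\cS$ is stable under $f\mapsto af(bx+c)+p(x)$, with $p$ a polynomial, and under taking antiderivatives. For fixed $n$, property \eqref{classS} also survives pointwise limits. Hence $\cS$ contains, for instance, $|x|$, $\log(1+x^2)$ and $\arctan x$.

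\begin{theorem}\label{T2}
Let $E$ be a Hermite--Biehler function of bounded type in $\U$. Let $f\in\cS$ be $C^\infty$ near each real zero of $E$, and suppose that $f$ has at least one minorant $L_0$ and one majorant $M_0$. The following statements hold, with $\theta$ running over the regular angles in each infimum and supremum.
\begin{enumerate}
\item[(i)] There is an extremal minorant $L$ that touches $f$ on one of the sets $\T_\alpha$, and
\[
\int(L-L_0)\dd\mu_E=\inf_\theta Q_\theta(f-L_0).
\]
\item[(ii)] There is an extremal majorant $M$ that touches $f$ on one of the sets $\T_\beta$, and
\[
\int(M_0-M)\dd\mu_E=\inf_\theta Q_\theta(M_0-f).
\]
\item[(iii)] If $f$ is differentiable, both extremal functions are unique.
\item[(iv)] If $0\le f\in L^1(\mu_E)$, then $\int L\dd\mu_E=\inf_\theta Q_\theta(f)$ and $\int M\dd\mu_E=\sup_\theta Q_\theta(f)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C3}
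Let $\lambda>0$. For every Hermite--Biehler function $E$ of bounded type in $\U$, the Gaussian $e^{-\pi\lambda x^2}$ has a unique extremal minorant and a unique extremal majorant, and they are described by Theorem \ref{T2}.
\end{corollary}

The Gaussian was treated in \cite[Theorem 1]{CL2} under (P1)--(P4) and integrability. Uniqueness was known only under further conditions on $E$, through the interpolation formulas of Gon\c{c}alves \cite{Go}.

\subsection{Arbitrary measures}
Let $\B$ be the Cartwright class, that is, the set of entire $F$ such that $F$ and $F^*$ have bounded type in $\U$. Let $\B_\delta$ consist of its members of exponential type at most $\delta$. It contains every function whose distributional Fourier transform is supported in $[-\delta/2\pi,\delta/2\pi]$.

Let $\sigma$ be a locally finite nonnegative Borel measure on $\R$, let $\tau\ge0$, and put $X=\B_\tau\cap L^2(\sigma)$. The problem of minimizing $\int(M-L)\dd\sigma$ is meaningful when
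\begin{equation}\label{pair}
\text{there are }L_0,M_0\in\B_{2\tau}\text{ with }L_0\le f\le M_0\text{ on }\R\text{ and }\int(M_0-L_0)\dd\sigma<\infty.
\end{equation}
If $X=\{0\}$, this forces $L_0=f=M_0$, by Lemma \ref{classical} (ii) below.

\begin{theorem}\label{T4}
Let $f\in\cS$ satisfy \eqref{pair}, and let $X\ne\{0\}$.
\begin{enumerate}
\item[(i)] If $U\mapsto U(i)$ is unbounded on $X$ in the seminorm of $L^2(\sigma)$, then the infimum of $\int(M-L)\dd\sigma$ over $L,M\in\B_{2\tau}$ with $L\le f\le M$ is zero.
\item[(ii)] Otherwise $X=\cH(E)$ isometrically, where $E$ has bounded type, $E$ has no real zeros, and $\tau(E)=\tau$. The functions $L\in\B_{2\tau}$ with $L\le f$ and $f-L\in L^1(\sigma)$ are exactly the minorants of $f$ relative to $E$, and for them
\[
\int(L-L_0)\dd\sigma=\int(L-L_0)\dd\mu_E.
\]
The same holds for majorants. Hence the extremal functions for $\sigma$ are those of Theorem \ref{T2}.
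\end{enumerate}
\end{theorem}

\begin{corollary}\label{C5}
For $\F_\lambda$ and for the Gaussian, \eqref{pair} holds if and only if $X\ne\{0\}$. If $\tau>0$ and $\sigma([-x,x])$ grows at most polynomially, then \eqref{pair} holds for every continuous bell-shaped function.
\end{corollary}

The problem for the exponential and the Gaussian is thus settled for every locally finite measure and every type. For general $f\in\cS$ we do not determine when $L_0$ and $M_0$ exist, and we prove uniqueness only for differentiable $f$. We also do not claim that $\cS$ contains all the Gaussian mixtures treated for even weights in \cite{CLV,CL2}.

\subsection{Earlier work and method}
We refer to \cite{V,CL} for the history of the problem and its applications. The interpolation formula of Section \ref{S2} comes from \cite[Proposition 7]{CL} and goes back to Graham and Vaaler \cite{GV}. Quadrature formulas with a node at the singular point appear in \cite{HV,CG}. For Lebesgue measure and truncated powers, Littmann \cite{Li} used shifted lattices of nodes adapted to the function. The related two-sided $L^1$ problem for the exponential and the Gaussian is solved in \cite{LS}, again for even weights.

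To prove Theorem \ref{T2} we first treat polynomial $E$ by counting zeros, in the tradition of Chebyshev and Markov (see \cite{BV,KaS}). We then pass to the limit twice. The first limit uses Jensen polynomials, which preserve majorization, an idea from Levin's theory \cite[Chapter IX]{Le}. The second limit increases the weight monotonically, so that competitors remain competitors. The dichotomy in Theorem \ref{T4} is a form of Krein's alternative (compare \cite{BS,Pi}); we prove the version that we need.

Throughout, $C$ denotes a positive constant that may change from line to line.

\section{Interpolation at zeros of Laguerre--P\'olya functions}\label{S2}

\subsection{Preliminaries}
We use the following classical facts; see \cite[Sections 7--11 and Problem 34]{B}, \cite[Lemmas 11 and 14]{CL} and \cite{Le}.

\begin{lemma}\label{classical}
\begin{enumerate}
\item[(i)] {\rm(Krein)} An entire $F$ belongs to $\B$ if and only if it has exponential type and $\int(1+x^2)^{-1}\log^+|F|\dd x<\infty$. In that case $\tau(F)=\max\{v(F),v(F^*)\}$.
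\item[(ii)] {\rm(Akhiezer)} If $0\not\equiv F\in\B_{2\tau}$ is nonnegative on $\R$, then $F=UU^*$, where $U\in\B_\tau$ has no zeros in $\U$ and $v(U)=v(U^*)$.
\item[(iii)] If $F\in\B$ has no zeros in $\U$, then
\begin{equation}\label{poisson}
\log|F(z)|=v(F)\,y+\frac y\pi\int_{-\infty}^\infty\frac{\log|F(t)|}{|t-z|^2}\dd t\qquad(z=x+iy\in\U).
\end{equation}
If moreover $v(F^*)\le v(F)$, then $|F^*|\le|F|$ in $\U$, and $F$ is a locally uniform limit of polynomials without zeros in $\U$.
\end{enumerate}
\end{lemma}

Let $\LP$ be the set of real entire $F\in\B$ that have only real zeros. These are Laguerre--P\'olya functions. For them $|F(iy)|$ is nondecreasing in $|y|$, and a zero-free member of $\LP$ is constant.

If $F\in\LP$ and $F(0)=1$, there is a probability measure $\gamma$ with
\begin{equation}\label{laplace}
\frac1{F(z)}=\int_{-\infty}^\infty e^{-zt}\dd\gamma(t)
\end{equation}
in the largest zero-free vertical strip around $i\R$. If $F\equiv1$, then $\gamma=\delta_0$. Otherwise $\gamma$ has a log-concave density $g$, and each zero $\xi$ of $F$ contributes to $g$, as a convolution factor, the one-sided exponential density with Laplace transform $(1-z/\xi)^{-1}$. See \cite[Chapters II--IV]{HW} and \cite[Chapter 7]{Ka}.

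\subsection{Interpolation formulas}
Let $\nu_+$ and $\nu_-$ be finite real measures on $[0,\infty)$ and $(-\infty,0]$, respectively. Let $F$ and $\gamma$ be as in \eqref{laplace}, and assume that $\gamma*(\nu_++\nu_-)$ has a density $\Psi$. For $\pm\re z\ge0$ put
\[
u_\pm(z)=\pm\int e^{-sz}\dd\nu_\pm(s),\qquad D_\pm(z)=\pm\int_{\pm t>0}e^{-zt}\,\Psi(t)\dd t.
\]
For real $x\ne0$ we write $u(x)$ and $D(x)$ for these functions, with the sign of $x$ as the subscript. Note that $D$ is bounded and tends to zero at $\pm\infty$.

\begin{lemma}\label{interp}
There is a real entire function $I$ with $|I(z)|\le C(1+|F(z)|)$ on $\C$ such that $u-I=FD$ on $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Define $I=u_\pm-FD_\pm$ for $\pm\re z\ge0$. By \eqref{laplace} we have $F(D_+-D_-)=u_+-u_-$ on $i\R$, so the two definitions agree there. By Morera's theorem $I$ is entire. The functions $u_\pm$ and $D_\pm$ are bounded.
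\end{proof}

\begin{proposition}\label{sandwich}
Let $\lambda>0$ and $V\in\LP$.
\begin{enumerate}
\item[(i)] If $V(0)=1$, there is a real entire $M_V$ with $M_V(0)=1$ such that
\[
0\le M_V-\F_\lambda\le V^2\ \text{ on }\R,\qquad |M_V(z)|\le1+C|z|\big(1+|V(z)|^2\big)\ \text{ on }\C.
\]
\item[(ii)] There is a real entire $I$ with $|I|\le C(1+|V|^2)$ on $\C$ and $|e^{-\pi\lambda x^2}-I(x)|\le CV(x)^2$ on $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{interp} with $F=V^2$, taking for $\nu_+$ and $\nu_-$ Lebesgue measure on $[0,\lambda]$ and $[-\lambda,0]$. Then $u(x)=(1-\F_\lambda(x))/x$ and $\Psi(t)=\gamma([t-\lambda,t+\lambda])\in[0,1]$. The function $M_V(z)=1-zI(z)$ satisfies
\begin{equation}\label{Mformula}
M_V(x)-e^{-\lambda|x|}=V(x)^2\,|x|\int_0^\infty e^{-|x|t}\,\Psi(t\sgn x)\dd t,
\end{equation}
and the claims follow.

(ii) Let $F=V^2$ and $f(z)=e^{-\pi\lambda z^2}$. We have $v(F)\ge0$, so \eqref{poisson} and dominated convergence give $\log|F(x+iy)|\ge-o(x^2)$ as $|x|\to\infty$, uniformly for $1\le|y|\le3$. Thus $f/F$ has Gaussian decay in these two strips. For $h=1,3$ put
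\[
\Gamma_h(z)=\frac1{2\pi i}\int\frac{f(s)}{F(s)(s-z)}\dd s,
\]
the integral being over the positively oriented boundary of $\{|\im s|<h\}$. Cauchy's formula gives $\Gamma_3-\Gamma_1=f/F$ for $1<|\im z|<3$. Therefore $f-F\Gamma_3$ on $\{|\im z|<3\}$ and $-F\Gamma_1$ on $\{|\im z|>1\}$ define a single real entire function $I$. The estimates hold because $f$ and $\Gamma_3$ are bounded for $|\im z|\le2$, and $\Gamma_1$ is bounded for $|\im z|\ge2$.
\end{proof}

\subsection{Bell-shaped functions}
Kwa\'snicki and Simon \cite[\S1.2]{KS} proved that every bell-shaped function is a convolution $h*u$ of the following kind. The factor $h$ is a P\'olya frequency distribution, possibly a point mass. It has exponential decay, and convolution with it does not increase the number of sign changes. The factor $u$ is locally integrable, $u(x)$ and $u(-x)$ are completely monotone for $x>0$, and $u$ may carry a nonnegative atom at the origin.

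\begin{proposition}\label{bell}
Every continuous bell-shaped function satisfies \eqref{classS} for all $n\ge0$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $u$ be as in Lemma \ref{interp} with $\nu_+\ge0\ge\nu_-$; this includes $u=\F_\lambda$. We claim that, for $p\in\cP_n$, the function $u-p$ changes sign at most $n+2$ times on $\R\setminus\{0\}$.

We may assume that $u-p$ has distinct nonzero zeros $\xi_0,\dots,\xi_n$, since otherwise there is nothing to prove. Apply Lemma \ref{interp} with $F(z)=\prod_{j}(1-z/\xi_j)$. Then $I$ is a polynomial and $I/F\to0$ at $+\infty$, so $I\in\cP_n$. It agrees with $p$ at each $\xi_j$. Hence $I=p$ and $u-p=FD$. It remains to show that $D$ changes sign at most once.

Write $\Psi=\Psi_+-\Psi_-$, where $\Psi_\pm=g*|\nu_\pm|$. For $t>s$ and $a\ge0\ge b$, log-concavity gives
\[
g(t-a)\,g(s-b)\ge g(s-a)\,g(t-b).
\]
Therefore $\Psi_+(t)\Psi_-(s)\ge\Psi_+(s)\Psi_-(t)$, and so $\Psi(s)>0$ implies $\Psi(t)\ge0$. Thus there is $t_0\in[-\infty,\infty]$ with $\Psi\le0$ to the left of $t_0$ and $\Psi\ge0$ to its right.

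If $t_0$ is infinite, $D$ has one sign on each half-line. If $0\le t_0<\infty$, then $D\ge0$ for $x<0$, while for $x>0$
\[
\frac{\mathrm d}{\mathrm dx}\big\{e^{t_0x}D(x)\big\}=-\int_0^\infty(t-t_0)\Psi(t)\,e^{-x(t-t_0)}\dd t\le0.
\]
The case $t_0\le0$ is symmetric. In all cases $D$ changes sign at most once.

{\it Step 2.} Let $f=h*u$ be continuous and bell-shaped. Represent $u$ on each half-line by Bernstein's theorem, restrict the representing measures to $[0,j]$, and replace an atom $c\,\delta_0$ by $c\,je^{-jx}\chi_{(0,\infty)}(x)$. This gives functions $u_j$ as in Step 1 with $h*u_j\to f$ as distributions. Every $p\in\cP_n$ equals $h*q$ for some $q\in\cP_n$. Hence $h*u_j-p=h*(u_j-q)$ changes sign at most $n+2$ times, and so does the continuous limit $f-p$.
\end{proof}

\section{De Branges spaces}\label{S3}

In this section $E$ is a Hermite--Biehler function of bounded type in $\U$, and $\tau=\tau(E)$.

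\subsection{Preliminaries}
We need two known results. The first is \cite[Lemma 14]{CL}, which comes from \cite{HV}:
\begin{equation}\label{UU}
\text{if $G\in L^1(\mu_E)$ is entire, $\tau(G)\le2\tau$, and $G\ge0$ on $\R$, then $G=UU^*$ with $U\in\cH(E)$.}
\end{equation}
The second is \cite[Theorem 22]{B}. The functions $B_\theta(z)/(z-\xi)$, $\xi\in\T_\theta$, are orthogonal in $\cH(E)$, and only multiples of $B_\theta$ can be orthogonal to all of them. Consequently, for $U\in\cH(E)$,
\begin{equation}\label{quad}
\|U\|^2=Q_\theta(|U|^2)\quad\text{if $\theta$ is regular, or if $\theta$ is exceptional and $U\perp B_\theta$.}
\end{equation}
In the same cases, if $E$ has no real zeros,
\begin{equation}\label{expand}
\frac{U(z)}{B_\theta(z)}=\sum_{\xi\in\T_\theta}\frac{U(\xi)}{B_\theta'(\xi)(z-\xi)}.
\end{equation}

Each $B_\theta$ belongs to $\LP$ and has mean type $\tau$ (see the proofs of \cite[Lemmas 13 and 16]{CL}). The function $\omega_\theta=B_{\theta+\pi/2}/B_\theta$ maps $\U$ into $\U$, and \eqref{kernel} gives $\pi yK(z,z)=|B_\theta(z)|^2\im\omega_\theta(z)$. Since $\im\omega_\theta(iy)=O(y)$, every $U\in\cH(E)$ satisfies
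\begin{equation}\label{imag}
|U(iy)|^2\le\|U\|^2K(iy,iy)\le C|B_\theta(iy)|^2\qquad(|y|\ge1).
\end{equation}
If $G\in\B_{2\tau}$ and $G/B_\theta^2$ is entire, then this quotient has exponential type zero by Lemma \ref{classical} (i). The Phragm\'en--Lindel\"of principle then shows that
\begin{equation}\label{liouville}
\text{if also $G(iy)/B_\theta(iy)^2=O(|y|^k)$, then $G/B_\theta^2$ is a polynomial of degree at most $k$.}
\end{equation}

The points of $\T_\theta$ and the weights $\pi/\varphi'(\xi)$ move continuously with $\theta$. Hence $\theta\mapsto Q_\theta(G)$ is lower semicontinuous whenever $G/|E|^2$ is continuous and nonnegative.

\subsection{The exceptional angle}

\begin{lemma}\label{exc}
Let $\alpha$ be exceptional and let $U\in\cH(E)$.
\begin{enumerate}
\item[(i)] If $U\perp B_\alpha$, $0\le G\le|U|^2$, and $G/|E|^2$ is continuous, then $Q_\theta(G)\to Q_\alpha(G)$ as $\theta\to\alpha$.
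\item[(ii)] For $\theta\not\equiv\alpha$, the measure $\rho_\theta=\sum_{\xi\in\T_\theta}B_\alpha(\xi)^2K(\xi,\xi)^{-1}\delta_\xi$ has total mass $\|B_\alpha\|^2$. For every real $a$ we have $\rho_\theta((-\infty,a])\to0$ as $\theta\uparrow\alpha$, and $\rho_\theta([a,\infty))\to0$ as $\theta\downarrow\alpha$.
\item[(iii)] $U(iy)/B_\alpha(iy)\to\langle U,B_\alpha\rangle/\|B_\alpha\|^2$ as $y\to\pm\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bounded type plays no role here. We may therefore divide $E$ by a real entire function that carries its real zeros, and assume that it has none. We may also assume that $\alpha=0$, so that $B_\alpha=B$.

(i) The functions $Q_\theta(G)$ and $Q_\theta(|U|^2-G)$ are lower semicontinuous in $\theta$. By \eqref{quad} their sum is constant.

(ii) The total mass is given by \eqref{quad}. For $\xi\in\T_\theta$ we have $\rho_\theta(\{\xi\})=\pi\sin^2\theta/\varphi'(\xi)$ and $B(\xi)/B_\theta'(\xi)=\sin\theta/\varphi'(\xi)$. Put $t=-\cot\theta$ and $\omega=-A/B$. Formula \eqref{expand} with $U=B$ becomes
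\[
\frac1\pi\int\frac{\mathrm d\rho_\theta(x)}{z-x}=\frac1{\omega(z)-t}.
\]
Taking $z=iy$ and $y\to\infty$, we get $\omega(iy)/(iy)\to p:=\pi/\|B\|^2$.

Now let $\tilde\rho_\theta$ be the image of the probability measure $\rho_\theta/\|B\|^2$ under $x\mapsto px/|t|$, and take $z=i|t|/p$. This gives
\[
\int\frac{\mathrm d\tilde\rho_\theta(s)}{i-s}=\frac{|t|}{\omega(i|t|/p)-t}\longrightarrow\frac1{i\mp1}\qquad(t\to\pm\infty).
\]
Since $|i-s|^{-2}=-\im(i-s)^{-1}$, it follows that
\[
\int\Big|\frac1{i-s}-\frac1{i\mp1}\Big|^2\dd\tilde\rho_\theta(s)\longrightarrow0.
\]
Thus $\tilde\rho_\theta$ concentrates at $\pm1$, which proves (ii).

(iii) We may assume that $U\perp B$. By \eqref{expand} and the Cauchy--Schwarz inequality,
\[
\Big|\frac{U(iy)}{B(iy)}\Big|^2\le\|U\|^2\sum_{\xi\in\T_0}\frac{K(\xi,\xi)}{B'(\xi)^2(\xi^2+y^2)}.
\]
For $y=1$ the sum is at most $K(i,i)/|B(i)|^2$, by Bessel's inequality. So it tends to zero by dominated convergence.
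\end{proof}

\subsection{Optimality and uniqueness}
For the rest of this section let $f$ be continuous on $\R$ and $C^\infty$ near the real zeros of $E$, and assume that $f$ has a majorant $M_0$.

Let $L$ be a minorant. Since its error is finite, $f-L$ vanishes at each real zero of $E$ at least to the same order as $|E|^2$. Hence $(f-L)/|E|^2$ is continuous on $\R$ and smooth near these zeros. By \eqref{UU} we have $M_0-L=UU^*$ with $U\in\cH(E)$. Applying this to two minorants $L$ and $L_1$, we obtain from \eqref{quad} that
\begin{equation}\label{compare}
\int(L-L_1)\dd\mu_E=Q_\theta(f-L_1)-Q_\theta(f-L)\qquad\text{for all regular }\theta.
\end{equation}

\begin{proposition}\label{opt}
Let $L$ be a minorant that touches $f$ on $\T_\alpha$. If $\alpha$ is exceptional, assume also that $(f-L)/B_\alpha^2$ tends to zero at $+\infty$ or at $-\infty$. Then there are regular angles $\theta_j\to\alpha$ with $Q_{\theta_j}(f-L)\to0$. Moreover $L$ is extremal, every minorant $L_1$ satisfies
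\begin{equation}\label{value}
\int(L-L_1)\dd\mu_E=\inf_{\theta\ \mathrm{regular}}Q_\theta(f-L_1),
\end{equation}
and every extremal minorant touches $f$ on $\T_\alpha$.
\end{proposition}

\begin{proof}
If $\alpha$ is regular, take $\theta_j=\alpha$. Suppose that $\alpha$ is exceptional. Write $M_0-L=UU^*$ and $U=cB_\alpha+U_1$ with $U_1\perp B_\alpha$. Put $\kappa=2|c|^2$ and $D=(f-L)/B_\alpha^2$. Then
\[
f-L=B_\alpha^2\min\{D,\kappa\}+G,\qquad\text{where}\quad G=\max\{f-L-\kappa B_\alpha^2,\,0\}\le2|U_1|^2.
\]
Lemma \ref{exc} (i) gives $Q_\theta(G)\to Q_\alpha(G)=0$. The first term contributes $\int\min\{D,\kappa\}\dd\rho_\theta$ to $Q_\theta(f-L)$. By Lemma \ref{exc} (ii) this tends to zero when $\theta\to\alpha$ from the appropriate side. This produces the angles $\theta_j$.

Identity \eqref{compare} now gives \eqref{value}. Its right-hand side is nonnegative, so $L$ is extremal. If $L_1$ is also extremal, then $Q_{\theta_j}(f-L_1)\to0$ by \eqref{compare}. Lower semicontinuity gives $Q_\alpha(f-L_1)=0$.
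\end{proof}

\begin{lemma}\label{uniq}
Let $L$ and $L_1$ be minorants that touch $f$ on $\T_\alpha$. Then $L_1-L\in\B_{2\tau}$, and $(L_1-L)/B_\alpha^2$ is bounded on $\{iy;\ |y|\ge1\}$. Its only possible singularities are simple poles at points of $\T_\alpha$ where $f$ is not differentiable. If there are no such points and the two errors are equal, then $L=L_1$.
\end{lemma}

\begin{proof}
We have $L_1-L=UU^*-U_1U_1^*$ with $U,U_1\in\cH(E)$, so the first two claims follow from \eqref{imag}. The nonnegative functions $(f-L)/|E|^2$ and $(f-L_1)/|E|^2$ vanish on $\T_\alpha$, and so do their derivatives wherever $f$ is differentiable. This gives the claim about poles. If there are none, \eqref{liouville} yields $L_1-L=cB_\alpha^2$, and equality of the errors forces $c=0$.
\end{proof}

\section{Construction of the extremal functions}\label{S4}

We call a minorant $L$ of $f$ \emph{canonical with angle $\alpha$} if it touches $f$ on $\T_\alpha$ and $D=(f-L)/B_\alpha^2$ satisfies
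\begin{equation}\label{qc}
D(x)\ge\min\{D(a),D(b)\}\qquad\text{whenever $a<x<b$ are not zeros of $B_\alpha$.}
\end{equation}
Property \eqref{qc} is what allows us to handle an exceptional angle after a passage to the limit.

\subsection{Polynomial weights}

\begin{proposition}\label{poly}
Let $f$ be smooth with $|f(x)|\le C(1+x^2)^m$. Assume that, for $d\ge d_0$ and $p\in\cP_d$, the function $f-p$ has at most $d+2$ real zeros counted with multiplicity. Let $E$ be a polynomial of degree $n$ with all its zeros in the open lower half-plane, where $2n-4>\max\{2m,d_0\}$. Then there is $L\in\cP_{2n-2}$ that has the least error among the minorants in $\cP_{2n-2}$, and it is canonical.
\end{proposition}

\begin{proof}
Here $\cH(E)$ is the space of polynomials of degree less than $n$. The minorants in $\cP_{2n-2}$ with error at most a large constant form a nonempty compact set, so there is a best one, $L$. Let $Z$ be the zero set of $f-L$, let $r=\#Z$, and let $W(x)=\prod_{\xi\in Z}(x-\xi)$. Each point of $Z$ is a multiple zero of $f-L$.

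Since $L\le f$, the degree of $L$ is not $2n-3$. There are two cases.
\begin{enumerate}
\item[(a)] $\deg L=2n-2$. Then $r\le n$, and $f-L\ge cx^{2n-2}$ for large $|x|$, with $c>0$. Put $k=2n-2$.
\item[(b)] $\deg L\le2n-4$. Then $r\le n-1$. Put $k=2n-3$.
\end{enumerate}
Let $G\in\cP_k$ vanish on $Z$, and let $\eta>0$. The polynomials $G_\pm=\pm G-\eta(1+x^2)^{n-1}$ are negative near $Z$, and in case (b) also near $\pm\infty$. In both cases $L+\varepsilon G_\pm\le f$ for small $\varepsilon>0$, so $\int G_\pm\dd\mu_E\le0$. Letting $\eta\to0$, we find that
\begin{equation}\label{orth}
\int G\dd\mu_E=0\qquad\text{for all $G\in\cP_k$ that vanish on $Z$.}
\end{equation}
In particular $W^2\notin\cP_k$. Thus $r=n$ in case (a) and $r=n-1$ in case (b). In both cases $k=r+n-2$ and $L\in\cP_{2r-2}$.

Fix $\xi\in Z$ and apply \eqref{orth} to $G=Wq$ with $q\in\cP_{n-2}$. This shows that $W(z)/(z-\xi)$ is orthogonal to every element of $\cH(E)$ that vanishes at $\xi$. It is therefore a multiple of $K(\xi,z)$. By \eqref{kernel}, $W$ is a multiple of $B_\alpha$ with $\alpha=\varphi(\xi)$. Hence $Z=\T_\alpha$.

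Finally, $D=(f-L)/W^2$ is smooth, nonnegative, and tends to zero at $\pm\infty$. For $c>0$ the function $f-(L+cW^2)=W^2(D-c)$ has at most $2r+2$ zeros, so $D-c$ has at most two. If \eqref{qc} failed, $D-c$ would have at least four zeros for some $c>0$.
\end{proof}

\subsection{Two approximation lemmas}

\begin{lemma}\label{compact}
Let $E_n\to E$ locally uniformly, where all these functions are Hermite--Biehler of bounded type and the $E_n$ have no real zeros. Let $f_n\to f$ locally uniformly on $\R$, with all $f_n$ continuous. If $E$ has real zeros, assume that $f_n=f$ and that $f$ is $C^\infty$ near them. Let $L_n$ be a canonical minorant of $f_n$ relative to $E_n$. Suppose that there is an entire $M_0$ with $\tau(M_0)\le2\tau(E)$ such that $f_n\le M_0$ and
\[
M_0-L_n=U_nU_n^*,\qquad U_n\in\cH(E_n),\qquad\sup_n\|U_n\|_{\cH(E_n)}<\infty.
\]
Then a subsequence of $(L_n)$ converges to a canonical minorant $L$ of $f$ relative to $E$, and along this subsequence
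\[
\int(f-L)\dd\mu_E\le\liminf\int(f_n-L_n)\dd\mu_{E_n}.
\]
\end{lemma}

\begin{proof}
The kernels $K_n$ converge locally uniformly to $K$, and $|U_n(z)|^2\le CK_n(z,z)$. After passing to a subsequence, $U_n\to U$ locally uniformly and the angles $\alpha_n$ of $L_n$ converge to some $\alpha$. From $|U(z)|^2\le CK(z,z)$ we get $\tau(U)\le\tau(E)$. So $L=M_0-UU^*$ has type at most $2\tau(E)$, and $L\le f$. Fatou's lemma gives the stated inequality, whose right-hand side is at most $\sup\|U_n\|^2$. Property \eqref{qc} passes to the limit.

Let $\xi\in\T_\alpha$ be a zero of $B_\alpha$ of order $j$. By Hurwitz's theorem it is the limit of $j$ distinct nodes of $E_n$ for the angle $\alpha_n$, and $f_n=L_n$ at these nodes. Hence $f(\xi)=L(\xi)$. If $E(\xi)=0$, these nodes are multiple zeros of the smooth function $f-L_n$. Rolle's theorem then shows that $f-L$ vanishes at $\xi$ to order at least $2j$, whereas $|E|^2$ vanishes to order $2j-2$. In both cases $(f-L)/|E|^2$ vanishes at $\xi$.
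\end{proof}

\begin{lemma}\label{jensen}
Let $E$ be a Hermite--Biehler function of bounded type such that $|E|\ge|R|$ on $\R$, where $R(z)=c(z+i)^{k}$ and $c>0$. Then $E$ is a locally uniform limit of polynomials $P_n$ that have no zeros in $\overline{\U}$ and satisfy $|P_n|\ge\frac12|R|$ on $\R$.
\end{lemma}

\begin{proof}
For an entire function $\Phi$ consider the Jensen polynomial
\[
J_n\Phi(z)=\sum_{j=0}^n\binom nj\Phi^{(j)}(0)\Big(\frac zn\Big)^j=\Big(1+\frac zn\frac{\mathrm d}{\mathrm dw}\Big)^n\Phi(w)\Big|_{w=0}.
\]
Then $J_n\Phi\to\Phi$ locally uniformly.

Let $P$ be a polynomial without zeros in $\overline\U$, and let $z\in\U$. On $\overline\U$ we have $\im(P'/P)\le0<\im(-n/z)$, so $P+(z/n)P'$ has no zeros in $\overline\U$ either. Iterating, we get $J_nP(z)\ne0$. By Hurwitz's theorem, $J_n\Phi$ has no zeros in $\U$ whenever $\Phi(0)\neq0$ and $\Phi$ is a locally uniform limit of polynomials without zeros in $\U$.

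By \eqref{poisson} we have $|R|\le|E|$ on $\overline\U$. For $|a|<1$ the function $\Phi=E-aR$ therefore satisfies $|\Phi|\ge(1-|a|)|E|$ and $|\Phi^*|\le2|E|$ there. So Lemma \ref{classical} (iii) applies to $\Phi$, and $J_nE-aJ_nR$ has no zeros in $\U$. Since this holds for all $|a|<1$, we have $|J_nE|\ge|J_nR|$ on $\overline\U$, and $J_nE\neq0$ in $\U$. Finally $J_nR\to R$ among the polynomials of degree $k$, so $|J_nR|\ge\frac12|R|$ on $\R$ for large $n$. Take $P_n=J_nE$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Since $\cS=-\cS$, it is enough to treat minorants. We may assume that $f$ is not a polynomial, since otherwise $L=f$. Fix an integer $m\geq0$ with $|f(x)|\le C(1+x^2)^m$.

\subsubsection{Existence for rapidly decreasing weights}\label{step1}
Assume first that
\begin{equation}\label{nice}
v(E)>0,\qquad v(E^*)<v(E),\qquad |E(x)|^2\ge c(1+x^2)^{m+1}\ \text{ for some }c>0.
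\end{equation}
Let $P_n$ be given by Lemma \ref{jensen} with $k=m+1$. Their degrees tend to infinity because $E$ is not a polynomial. Let $f_n=f*G_n$, where $G_n$ is the centered Gaussian density of variance $1/n$. Then $f_n\to f$ locally uniformly, and $|f_n|\le R_0:=C(1+x^2)^m$ for all $n$.

Every $p\in\cP_d$ equals $q*G_n$ for some $q\in\cP_d$, and
\[
f_n(x)-p(x)=G_n(x)\int e^{nxy}\,e^{-ny^2/2}\{f(y)-q(y)\}\dd y.
\]
By Laguerre's rule of signs \cite[Part V, Problem 80]{PS}, the number of real zeros of this integral, counted with multiplicity, does not exceed the number of sign changes of $f-q$. So Proposition \ref{poly} applies to $f_n$ and $P_n$ for large $n$. It gives canonical minorants $L_n$. Comparing $L_n$ with the minorant $-R_0$, we get
\[
\int(R_0-L_n)\dd\mu_{P_n}\le2\int R_0\dd\mu_{P_n}\le C.
\]
By \eqref{UU} and Lemma \ref{compact}, with $R_0$ in place of $M_0$, the function $f$ has a canonical minorant relative to $E$.

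Since $v(E^*)<v(E)$, we have $|B_\theta(iy)/E(iy)|\to\frac12$ as $y\to\infty$. On the other hand $U(iy)/E(iy)\to0$ for $U\in\cH(E)$. Hence all angles are regular, and the minorant is extremal by Proposition \ref{opt}.

\subsubsection{Existence in general}
Let $\tau=\tau(E)$ and $k\ge1$. By Lemma \ref{classical} (ii),
\[
EE^*+k^{-1}(1+z^2)^{m+1}=V_kV_k^*,
\]
where $V_k\in\B_\tau$ has no zeros in $\overline\U$ and $v(V_k)=v(V_k^*)$. Put
\[
E_k(z)=c_k\,e^{-ia_kz}\,V_k(z),\qquad a_k=\tau+k^{-1}-v(V_k)>0,
\]
where $|c_k|=1$ is chosen so that $E_k(i)/E(i)>0$. Then $v(E_k)=\tau+k^{-1}>v(E_k^*)$. By \eqref{poisson}, $E_k$ is a Hermite--Biehler function, and it satisfies \eqref{nice}.

By \eqref{poisson} and monotone convergence, $|E_k|\downarrow|E|$ on $\overline\U$. Since also $|E_k^*|\le|E_k|$ there, the sequence $(E_k)$ is locally bounded in $\C$. The normalization at $i$ then gives $E_k\to E$ locally uniformly.

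We have $\mu_{E_k}\le\mu_E$ and $\tau(E_k)>\tau$. So every minorant or majorant relative to $E$ is also one relative to $E_k$. Let $L_k$ be the canonical extremal minorant relative to $E_k$ found in \S\ref{step1}. For every minorant $L'$ relative to $E$,
\begin{equation}\label{mono}
\int(f-L_k)\dd\mu_{E_k}\le\int(f-L')\dd\mu_{E_k}\le\int(f-L')\dd\mu_E.
\end{equation}
Taking $L'=L_0$ gives $\int(M_0-L_k)\dd\mu_{E_k}\le\int(M_0-L_0)\dd\mu_E$. By \eqref{UU} and Lemma \ref{compact} we obtain a canonical minorant $L$ relative to $E$, with some angle $\alpha$. By \eqref{mono} it is extremal.

\subsubsection{The extremal value and uniqueness}
Let $D=(f-L)/B_\alpha^2$, and suppose that $\alpha$ is exceptional. Then $\inf D=0$, since otherwise $L+\varepsilon B_\alpha^2$ would be a better minorant. By \eqref{qc},
\[
\inf D\ge\min\Big\{\limsup_{x\to-\infty}D(x),\ \limsup_{x\to+\infty}D(x)\Big\}.
\]
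So $D$ tends to zero at $+\infty$ or at $-\infty$.

Proposition \ref{opt} therefore applies whether $\alpha$ is regular or not. It gives (i), and (ii) follows by passing to $-f$. Together with Lemma \ref{uniq} it also gives (iii). For (iv), take $L_0=0$ in (i). In (ii), note that $M_0$ is now nonnegative and integrable, so $Q_\theta(M_0)=\int M_0\dd\mu_E$ for regular $\theta$ by \eqref{UU} and \eqref{quad}. \qed

\section{The exponential and the Gaussian}\label{S5}

\subsection{Proof of Theorem \ref{T1}}
Write $f=\F_\lambda$. It belongs to $\cS$ by Proposition \ref{bell}, and it is smooth away from the origin.

Suppose first that some $B_\theta$ is constant. Then $\omega_\theta$ is entire and maps $\U$ into $\U$, so $E$ is a linear polynomial. In this case only constants have finite error, so $L=0$ and $M=1$. The only solution of \eqref{angle} is the angle for which $B_\theta$ is constant, and the other assertions are immediate. From now on we assume that every $B_\theta$ has a zero.

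\subsubsection{The majorant}
Put $\beta=\theta^+$ and
\[
V(z)=\frac{K(0,z)}{K(0,0)}=\frac{B_\beta(z)}{zB_\beta'(0)}.
\]
This function belongs to $\LP\cap\cH(E)$, and $V(0)=1$. Let $M=M_V$ be given by Proposition \ref{sandwich} (i). Then $M$ is a majorant and $M-V^2$ is a minorant. The bound $0\le M-f\le V^2$ and the identity $M(0)=1$ show that $M$ touches $f$ on $\T_\beta$, and that $(M-f)/B_\beta^2=O(x^{-2})$. By Proposition \ref{opt}, applied to $-f$, the majorant $M$ is extremal.

Let $M_1$ be another extremal majorant. By Proposition \ref{opt}, Lemma \ref{uniq} and \eqref{liouville},
\[
M_1-M=(b+a/z)B_\beta^2
\]
for some real $a$ and $b$. Since $M_1-M\ge f-M\ge-V^2$, the polynomial $bx^2+ax$ is bounded below. So either $a=b=0$ or $b>0$. In the second case $B_\beta\in L^2(\mu_E)$, and thus $B_\beta\in\cH(E)$. As $\langle B_\beta,V\rangle$ is a multiple of $B_\beta(0)=0$, we get
\[
\int(M_1-M)\dd\mu_E=b\|B_\beta\|^2>0,
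\]
which is impossible. Hence $M_1=M$.

\subsubsection{The minorant}
For $\theta\not\equiv\theta^+$ put $F=B_\theta^2/B_\theta(0)^2$, and let $g$ be the density in \eqref{laplace}. Since $F$ has a double zero, $g$ is Lipschitz. Lemma \ref{interp} with $\nu_+=\delta_\lambda$ and $\nu_-=-\delta_{-\lambda}$ gives $I_\theta\in\B_{2\tau(E)}$ such that
\begin{equation}\label{Lformula}
e^{-\lambda|x|}-I_\theta(x)=F(x)D(x),\qquad D(x)=\pm\int_{\pm t>0}e^{-xt}\,\Psi(t)\dd t\quad(\pm x>0),
\end{equation}
where $\Psi(t)=g(t-\lambda)-g(t+\lambda)$. By Fourier inversion,
\[
\Psi(0)=\frac2\pi\int_0^\infty\sin(\lambda y)\,\im\{F(iy)^{-1}\}\dd y.
\]
So \eqref{angle} says that $\Psi(0)=0$.

Let $L$ be the canonical extremal minorant from the proof of Theorem \ref{T2}, and let $\theta$ be its angle. A differentiable minorant cannot touch $f$ at the origin, so $\theta\not\equiv\theta^+$. By Proposition \ref{opt} and Lemma \ref{uniq}, $L$ is the only extremal minorant.

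We claim that $L=I_\theta$. Both $(f-L)/F$ and $D$ are locally bounded on $\R$, so $(L-I_\theta)/F$ is entire. Write $L=M-UU^*$ with $U\in\cH(E)$. The bounds on $M_V$ and $I_\theta$, together with \eqref{imag}, show that $(L-I_\theta)/F$ is $O(|y|)$ on the imaginary axis. By \eqref{liouville} it equals $a+bz$. Then
\[
0\le(f-L)/F=D-a-bx,
\]
and $D\to0$ at $\pm\infty$. Hence $b=0$ and $a\le0$. Now \eqref{qc} gives $D-a\ge-a$, that is, $D\ge0$. Thus $L\le I_\theta\le f$, and extremality gives $L=I_\theta$. Since $xD(x)\to\Psi(0)$ as $x\to\pm\infty$, the inequality $D\ge0$ also forces $\Psi(0)=0$. So $\theta$ solves \eqref{angle}.

Conversely, let $\theta\not\equiv\theta^+$ solve \eqref{angle}, so that $g(\lambda)=g(-\lambda)$. This common value is positive. Indeed, if it were zero, the unbounded interval $\{g>0\}$ would lie outside $[-\lambda,\lambda]$. Then \eqref{laplace} would give $F(x)\ge e^{\lambda|x|}$ on a half-line, contrary to Lemma \ref{classical} (i).

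By log-concavity, $g(t-\lambda)g(\lambda)\ge g(t+\lambda)g(-\lambda)$ for $t>0$, and the reverse inequality holds for $t<0$. Therefore $t\Psi(t)\ge0$. The function $\Psi$ is Lipschitz, has integral zero and is not identically zero. It follows that
\[
0<D(x)\le\frac C{1+x^2}\qquad(x\neq0).
\]
So $I_\theta$ is a minorant, and it touches $f$ precisely on $\T_\theta$. By Proposition \ref{opt} it is extremal, and hence equal to $L$. The sets $\T_\theta$ are disjoint and at most one is empty, so $\theta$ is determined by $L$. This proves the assertion on \eqref{angle} and part (i).

\subsubsection{The extremal values}
Let $f\in L^1(\mu_E)$. Then $E$ has no real zeros. We first show that $Q_\theta(f)$ is continuous at the exceptional angle $\alpha$, if there is one.

Choose a zero $\xi$ of $B_\alpha$, taking $\xi=0$ if $B_\alpha(0)=0$. Let $W$ be the multiple of $B_\alpha(z)/(z-\xi)$ with $W(0)=1$. Then $f\le M_W\le f+W^2$, so $M_W=UU^*$ with $U\in\cH(E)$. Since $|B_\alpha(iy)|\ge c|y|$ for some $c>0$, Proposition \ref{sandwich} (i) gives $M_W(iy)/B_\alpha(iy)^2\to0$. By Lemma \ref{exc} (iii) this means that $U\perp B_\alpha$. Continuity at $\alpha$ now follows from Lemma \ref{exc} (i).

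By Theorem \ref{T2} (iv) and this continuity, $\int L\dd\mu_E\le Q_\theta(f)\le\int M\dd\mu_E$ for all $\theta$. For regular $\theta$ we have $Q_\theta(f)=\int L\dd\mu_E+Q_\theta(f-L)$, by \eqref{compare} with $L_1=0$. If $\theta^-$ is regular, the last term vanishes at $\theta=\theta^-$. If it is exceptional, that term tends to zero along the sequence $\theta_j\to\theta^-$ of Proposition \ref{opt}. In both cases $Q_{\theta^-}(f)=\int L\dd\mu_E$. In the same way $Q_{\theta^+}(f)=\int M\dd\mu_E$. \qed

\subsection{Proof of Corollary \ref{C3}}
The Gaussian is smooth and belongs to $\cS$. Choose $\xi\in\R$ and $\theta=\varphi(\xi)$. Then $V(z)=B_\theta(z)/(z-\xi)$ belongs to $\LP\cap\cH(E)$. With $I$ as in Proposition \ref{sandwich} (ii), the functions $I-CV^2$ and $I+CV^2$ are a minorant and a majorant. So Theorem \ref{T2} applies. \qed

\section{Arbitrary measures}\label{S6}

In this section $\|\cdot\|$ is the seminorm of $L^2(\sigma)$. The space $X$ is closed under $U\mapsto U^*$. Since $\sigma$ is locally finite, $U(z)/(z-w)\in X$ whenever $U\in X$ and $U(w)=0$.

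\subsection{The alternative}

\begin{lemma}\label{alt}
Let $X\ne\{0\}$, and suppose that $U\mapsto U(w)$ is bounded on $X$ for some $w\in\U$. Then $X=\cH(E)$ isometrically, where $E$ has bounded type, $E$ has no real zeros, and $\tau(E)=\tau$.
\end{lemma}

\begin{proof}
Choose $k\in L^2(\sigma)$ with $U(w)=\int U\bar k\dd\sigma$ for all $U\in X$, and fix $U_0\in X$ with $U_0(w)\ne0$. For $z\in\U$ put
\[
\Gamma_U(z)=\int U(x)\,\overline{k(x)}\,\frac{x-w}{x-z}\dd\sigma(x).
\]
This function has bounded type in $\U$. It satisfies $\Gamma_U(w)=U(w)$ and $|\Gamma_U(z)|\le C\|U\|\,|z+i|/\im z$. Evaluating at $w$ the element $x\mapsto\{U(x)U_0(z)-U_0(x)U(z)\}/(x-z)$ of $X$, we find that
\begin{equation}\label{cauchy}
U(z)\,\Gamma_{U_0}(z)=U_0(z)\,\Gamma_U(z)\qquad(z\in\U).
\end{equation}
Therefore
\[
|U(z)|+|U^*(z)|\le\|U\|\,\frac{|H(z)|}{\im z}\qquad(z\in\U),
\]
where $H=C(z+i)U_0/\Gamma_{U_0}$ is a quotient of bounded analytic functions. The function $\log^+(|H|/\im z)$ is integrable for area on bounded subsets of $\U$. As $\log|U|$ is subharmonic, the point evaluations on $X$ are bounded, locally uniformly in $\C$.

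Let $(U_n)$ be a Cauchy sequence in $X$. It converges locally uniformly and in $L^2(\sigma)$ to an entire function $U$. Identity \eqref{cauchy} persists for $U$ and $U^*$, so $U\in\B$. Since $v(U_n)\le\tau$, the Poisson inequality in $\{\im z>1\}$ gives
\[
\log|U_n(i+iy)|\le\tau y+C+\frac y\pi\int\frac{\log^+|H(x+i)|}{x^2+y^2}\dd x\qquad(y>0),
\]
uniformly in $n$. Hence $v(U)\le\tau$, and similarly $v(U^*)\le\tau$. Thus $X$ is complete.

The space $X$ now satisfies de Branges' axioms: point evaluations are continuous, and the maps $U\mapsto U^*$ and $U\mapsto U(z)(z-\bar a)/(z-a)$, for a nonreal zero $a$ of $U$, are isometric. By \cite[Theorem 23]{B}, $X=\cH(E)$ isometrically for some Hermite--Biehler function $E$.

Since $U_0$ and $U_0/E$ have bounded type, so does $E$. The elements of $X$ have no common zero, so $E$ has no real zeros. The function $K(i,\cdot)\in X$ has mean type $v(E)$, which gives $v(E)\le\tau$. The function $e^{-i(\tau-v(U_0))z}U_0(z)\in X$ has mean type $\tau$, which gives $v(E)\ge\tau$.
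\end{proof}

\subsection{Proof of Theorem \ref{T4}}
By Lemma \ref{classical} (ii), the functions in $\B_{2\tau}\cap L^1(\sigma)$ that are nonnegative on $\R$ are exactly the products $UU^*$ with $U\in X$. In particular $M_0-L_0=U_0U_0^*$ with $U_0\in X$.

\subsubsection{Proof of part {\rm(ii)}}
Let $E$ be given by Lemma \ref{alt}, and let $L\le f$ be entire. We have $L\in\B_{2\tau}$ and $f-L\in L^1(\sigma)$ if and only if $M_0-L=UU^*$ with $U\in X$. Since $X=\cH(E)$, by \eqref{UU} this holds if and only if $L$ is a minorant relative to $E$. In that case both $\int(L-L_0)\dd\sigma$ and $\int(L-L_0)\dd\mu_E$ equal $\|U_0\|^2-\|U\|^2$. Majorants are treated in the same way.

\subsubsection{Proof of part {\rm(i)}}
By Lemma \ref{alt}, the evaluation at every $w\in\U$ is unbounded. We may assume that $U_0\not\equiv0$. Let $\mathcal V$ be the set of bounded real functions $\psi$ such that, for every $\varepsilon>0$, there are $L,M\in\B_{2\tau}$ with
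\[
L\le\psi|U_0|^2\le M,\qquad\int(M-L)\dd\sigma<\varepsilon.
\]
This is a vector space that contains the constants and is closed under uniform limits.

Fix $w\in\U$ and $\varepsilon>0$. Choose $U\in X$ with $U(w)=1$ and $\|U\|\le\varepsilon$. The function
\[
G(z)=U_0^*(z)\,\frac{U_0(z)-U_0(w)U(z)}{z-w}
\]
belongs to $\B_{2\tau}$, and on $\R$
\[
\Big|\frac{|U_0(x)|^2}{x-w}-G(x)\Big|\le C|U_0(x)U(x)|\le C\big\{\varepsilon|U_0(x)|^2+\varepsilon^{-1}|U(x)|^2\big\},
\]
with $C$ independent of $\varepsilon$. The right-hand side is the restriction of a function in $\B_{2\tau}$, and its $\sigma$-integral is $O(\varepsilon)$. Hence the real and imaginary parts of $1/(x-w)$ lie in $\mathcal V$. Together with the constants, these functions span a dense subspace of the real continuous functions on $\R\cup\{\infty\}$. So $\mathcal V$ contains all such continuous functions.

Now let $\psi=(f-L_0)/|U_0|^2$, with $\psi=0$ at the real zeros of $U_0$. It takes values in $[0,1]$ and is continuous except at these zeros and at $\infty$. This exceptional set is null for the finite measure $|U_0|^2\dd\sigma$. So there are continuous functions $\psi_1\le\psi\le\psi_2$ on $\R\cup\{\infty\}$ with $\int(\psi_2-\psi_1)|U_0|^2\dd\sigma$ arbitrarily small. Therefore $\psi\in\mathcal V$. Since $f=L_0+\psi|U_0|^2$, this proves (i). \qed

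\subsection{Proof of Corollary \ref{C5}}
Neither $\F_\lambda$ nor the Gaussian belongs to $\B$, so for them \eqref{pair} implies $X\ne\{0\}$. Conversely, if $X\ne\{0\}$, there is $U\in X$ with $U(0)=1$. By Lemma \ref{classical} we may assume that $U$ has no zeros in $\U$ and that $|U^*|\le|U|$ there. By the maximum principle $V=\frac12(U+U^*)$ has only real zeros. So $V\in\LP\cap X$ and $V(0)=1$, and Proposition \ref{sandwich} gives \eqref{pair}.

Now let $f=h*u$ be continuous and bell-shaped. Split $u$ into a finite measure of compact support and a smooth function $u_2$ with $u_2^{(n)}(x)=O((1+|x|)^{-n})$ for all $n\ge0$. The function $f_2=h*u_2$ obeys the same bounds, and $f-f_2$ is continuous with exponential decay.

Let $\psi\in\B_{2\tau}$ be a real Schwartz function whose Fourier transform equals $1$ near the origin. Then $f_2*\psi\in\B_{2\tau}$, and Taylor's formula gives $f-f_2*\psi=O((1+x^2)^{-N})$ for every $N$. Put
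\[
W(z)=\Big(\frac{\sin(\tau(z+i)/N)}{z+i}\Big)^N.
\]
Then $W\in\B_\tau$, and $|W(x)|^2$ is comparable to $(1+x^2)^{-N}$ on $\R$. For large $N$ and $C$, the functions $f_2*\psi\pm CWW^*$ satisfy \eqref{pair}. \qed

\end{document}
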